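\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Recovering the geometry of\\ spatial inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately the hidden locations of a scale-free spatial inhomogeneous random graph can be recovered from the graph alone. The vertices have unit density in a torus of volume $n$, and typical degrees are bounded. In every dimension $d\ge3$, a polynomial-time algorithm locates almost all of the giant component with an error that stays \emph{bounded} as $n\to\infty$. A vertex of weight $W$ is typically located to within $W^{1/d-1/2+\varepsilon}$. For $d=2$ the error is polylogarithmic, and for soft connection functions with finite mean degree no estimator has bounded error. The results cover geometric inhomogeneous random graphs with any degree exponent in $(2,3)$.
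\end{abstract}

\section{Introduction}

Spatial random graphs explain the triangles of real networks through a hidden geometry: two neighbors of a vertex tend to be adjacent because they tend to be close. The locations are not observed, and clustering is the usual evidence for them. Van der Hofstad, van der Hoorn and Maitra \cite{HHM} computed the scaling of the clustering function for a family of spatial inhomogeneous random graphs (SIRGs). They found three phases and described a typical triangle in each. This scaling is the same in every dimension, so it leaves open how much of the geometry the graph retains.

We show that in dimensions $d\ge3$ the graph retains the geometry down to the spacing between vertices. For a typical pair in the giant component, a distance of order $n^{1/d}$ can be computed with an additive error of order one. In the plane this fails, through an obstruction of Mermin--Wagner type.

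Inferring locations is the main practical use of these models \cite{BPK}. Existing methods use common neighbors \cite{PAK}, place the hubs before the other vertices \cite{BFKL}, and have been extended to higher dimensions \cite{JABS}. Their accuracy has been assessed mainly by simulation. Rigorous error bounds are available for random geometric graphs whose degrees grow with $n$ \cite{DMM,DDHM,HJM}. The closest result that we know for bounded degrees is due to Armstrong and Venkatraman \cite{AV}. For the supercritical unit-distance Poisson graph in a domain of diameter $L$, they approximate Dirichlet eigenvectors with relative error $1/L$ for $d\ge3$ and $\sqrt{\log L}/L$ for $d=2$. Their graph has edges of bounded length. A scale-free SIRG has edges and hubs on all scales, and the observer is not told which edges are short. A similar contrast between $d=2$ and $d\ge3$ is known for group synchronization on a given lattice \cite{AMMSS}.

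Sections \ref{s:model} and \ref{s:problem} set up the problem. The results and examples are in Sections \ref{s:results} and \ref{s:examples}, and Section \ref{s:strategy} outlines the proof.

\subsection{The random graph model}\label{s:model}

Let $d\ge2$, $n=L^d$ and $\T_L=\R^d/L\mathbb Z^d$. We write $[x]\in\R^d$ for a shortest representative of $x\in\T_L$, and $\|x\|=|[x]|$ for its Euclidean length. The locations $X_v$ of the vertices form a Poisson process of intensity one on $\T_L$. The weights $W_v$ are i.i.d.\ copies of $W$, where $\PP(W>t)=t^{1-\beta}$ for $t\ge1$. Given the locations and weights, each pair $u,v$ is joined independently with probability
\[
\varphi\Big(\frac{\|X_u-X_v\|^d}{g(W_u,W_v)}\Big),\qquad g(s,t)=(s\vee t)(s\wedge t)^a .
\]
Here $g$ is the interpolation kernel of \cite{HHM}. The \emph{profile} $\varphi:[0,\infty)\to[0,1]$ is non-increasing, positive near $0$, and satisfies $\varphi(q)\le Cq^{-\alpha}$ for some $\alpha>1$. Throughout we assume
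\[
2<\beta<a+2 .
\]
The profiles in \cite{HHM} are $1\wedge q^{-\alpha}$ and $\1_{\{q<1\}}$. For these, our graph is the periodic version of their infinite SIRG.

We call $\varphi$ \emph{regular} if $\vartheta=\arcsin\sqrt\varphi$ is locally Lipschitz on $(0,\infty)$ and $q|\vartheta'(q)|\le C(1\wedge q^{-\alpha/2})$. Regularity is used only for lower bounds.

\subsection{The reconstruction problem}\label{s:problem}

The observer knows $d,L,a,\beta,\varphi$ and sees the adjacency matrix $A$, with the vertices in uniformly random order. Locations and weights are hidden. An \emph{estimator} assigns a point $\hat X_v\in\T_L$ to each vertex. Locations can only be recovered up to an isometry $\iota$ of $\T_L$. Running time is counted in arithmetic operations, with deterministic quantities of the model regarded as given.

\subsection{Main results}\label{s:results}

\begin{theorem}[Recovery of the giant]\label{t:giant}
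For every $\varepsilon>0$ there are a polynomial-time estimator and a constant $R$ with the following property. For all large $n$, with probability at least $1-\varepsilon$, there is an isometry $\iota$ such that
\[
\|\hat X_v-\iota(X_v)\|\le\begin{cases}R&\text{if }d\ge3,\\ (\log n)^{C}&\text{if }d=2,\end{cases}
\]
for all but $\varepsilon n$ vertices of the largest component. The constant $C$ depends only on the model.
\end{theorem}

For $d\ge3$, heavy vertices can be located far more precisely than the spacing between vertices. Put $\sigma=\frac12-\frac1d$.

\begin{theorem}[Recovery of heavy vertices]\label{t:hubs}
Let $d\ge3$ and $\varepsilon>0$. There are a polynomial-time estimator, a random isometry $\iota$ and events $\Omega_n$ with $\PP(\Omega_n)\to1$ such that, for every $\xi>0$, all large $n$ and all $t\ge1$,
\[
\E\Big[\1_{\Omega_n}\#\big\{v: W_v\ge t,\ \|\hat X_v-\iota(X_v)\|>W_v^{-\sigma+\varepsilon}\big\}\Big]\le C_{\xi,\varepsilon}\,n\,t^{-\xi}.
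\]
\end{theorem}

The lower bounds hold for all estimators, whatever their running time.

\begin{theorem}[Limits to recovery]\label{t:lower}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $d=2$, $\beta>(a+3)/2$, $\varphi$ is regular and $s_n=o(\sqrt{\log n})$;
\item[(b)] $d=2$, $\beta>(a+3)/2$, $\varphi(q)=1\wedge q^{-\alpha}$ and $s_n=o(\sqrt{\log\log n})$;
\item[(c)] $d\ge2$ and $s_n\to0$.
\end{itemize}
Then $n^{-1}\max_\iota\#\{v:\|\hat X_v-\iota(X_v)\|\le s_n\}\to0$ in probability for every estimator. Moreover:
\begin{itemize}
\item[(d)] Let $d\ge3$, $\beta>a+1$, and let $\varphi$ be regular. Add two marked vertices of weight $t_n\ge1$ at independent uniform locations. If $s_n=o(t_n^{-\sigma})$, then any estimator of their distance errs by more than $s_n$ with probability tending to one.
\end{itemize}
\end{theorem}

Thus the order of the error in Theorem \ref{t:giant} is optimal for $d\ge3$. Under the conditions in (d), so is the exponent $\sigma$ in Theorem \ref{t:hubs}.

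\begin{remark}[Range of parameters]
The condition $\beta<a+2$ says that a heavy vertex has many neighbors of comparable weight. It implies that the largest component has linear size \cite{BKL,JKM}. It includes both phases of \cite{HHM} in which clustering decays more slowly than $1/k$, and part of the remaining phase. The condition $\beta>(a+3)/2$ says that the mean degree is finite. When $\beta>a+1$, the degree of a heavy vertex is proportional to its weight.
\end{remark}

\subsection{Examples}\label{s:examples}

\paragraph{Product kernels.} For $a=1$ we obtain geometric inhomogeneous random graphs \cite{BKL} with degree exponent $\beta\in(2,3)$. All conditions on $\beta$ above then hold. The profiles $(1+q^\alpha)^{-1}$, $1-e^{-q^{-\alpha}}$ and $p(1\wedge q^{-\alpha})$ with $0<p<1$ are regular. For these, and for $1\wedge q^{-\alpha}$, \emph{bounded error is attainable for $d\ge3$ and unattainable for $d=2$}.

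\paragraph{The constant clustering phase.} For $2<\beta<a+1$ the clustering function does not decay \cite{HHM}. Theorems \ref{t:giant} and \ref{t:hubs} apply throughout this phase, including where the mean degree is infinite.

\subsection{Proof strategy}\label{s:strategy}

The vertices of weight close to a large number $w$ form a locally dense \emph{layer}. We extract it from the graph by an iteration that almost removes the influence of much heavier vertices. Counts of common neighbors then define a reversible random walk on the layer with short steps.

We improve rough locations by averaging them along this walk, as in a harmonic embedding \cite{KS}. The error that remains is the mean displacement of the walk, given the graph. Its expectation is exactly zero by symmetry. To bound its fluctuations, we adapt the sensitivity method of stochastic homogenization \cite{NS,GO} to the deletion of vertices.

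One such step, with $w$ a power of $\log n$, locates the heavy vertices. We then halve $w$ repeatedly. For $d\ge3$ the errors added by these steps are summable. The lower bound in the plane uses a slow deformation of space, in the manner of \cite{FP}.

\paragraph{Organization of the paper.} Section \ref{s:prelim} constructs the layers, and Section \ref{s:walk} bounds the mean displacement. Sections \ref{s:upper} and \ref{s:lower} prove the theorems. Section \ref{s:disc} lists open problems, and the appendix contains a moment inequality. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on the model and may change from line to line. For the Mecke formula and other facts on Poisson processes, see \cite{LP}.

\section{Preliminaries}\label{s:prelim}

\subsection{Degrees and long edges}

Put $\Phi(x)=\varphi(|x|^d)$. In $\R^d$, a vertex of weight $t$ has mean degree $\cM(t)=\E[g(t,W)]\int\Phi$. With $\zeta=a+2-\beta>0$, the form of $g$ gives, for $s,t\ge1$,
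\begin{equation}\label{e:M}
s^{a\wedge1}\cM(t)\le\cM(st)\le s^{a\vee1}\cM(t),\qquad \cM(t)\ge c(t+t^\zeta).
\end{equation}
Fix $\alpha'\in(1,\alpha\wedge(\beta-1))$. Since $g(t,W)\le t^{1+a}W$ and $\varphi(q)\le Cq^{-\alpha'}$, the mean number of edges longer than $s$ at a vertex of weight $t$ is at most
\begin{equation}\label{e:long}
Ct^{(1+a)\alpha'}s^{-d(\alpha'-1)},
\end{equation}
in $\R^d$ and on every torus.

\begin{lemma}[Locality]\label{l:local}
For $b,\xi>0$ and $k\in\mathbb N$ there is $b'$ such that, uniformly in $L$ and $x$, the probability that a path of at most $k$ edges starts in the ball $B(x,s^b)$ and leaves $B(x,s^{b'})$ is $O(s^{-\xi})$.
\end{lemma}
\begin{proof}
All weights in $B(x,s^b)$ are at most $t$, except with probability $Cs^{db}t^{1-\beta}$. Take $t$ to be a large power of $s$ and apply \eqref{e:long}. This proves the case $k=1$, which we iterate.
\end{proof}

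\subsection{Extracting a layer}

Let $\gamma=\min\{\beta-2,\zeta,1\}/(d+10)$ and $\theta=\gamma/4$, and let $C_0$ be a large constant. Until the end of Section \ref{s:walk}, $w$ is large and
\begin{equation}\label{e:range}
w^{C_0}\le L\le \exp(w^\theta),\qquad \exp(-w^\theta)\le\mu\le1/w .
\end{equation}
The parameter $\mu$ will be a killing rate. All estimates are uniform in $L$ and $\mu$ in this range. Set
\[
\eta=w^{-\gamma},\qquad r=w^{(1+a)/d},\qquad \Lambda(s)=\Big(1-\frac1\eta\Big|\frac s{\cM(w)}-1\Big|\Big)_+,\qquad D=r^d\,\E\Lambda(\cM(W)).
\]
The ideal mass of a vertex is $\ell^\circ_u=\Lambda(\cM(W_u))$. It vanishes outside
\[
\cW=\{u:|\cM(W_u)/\cM(w)-1|\le2\eta\}.
\]
By \eqref{e:M}, the vertices of $\cW$ have weight $w(1+O(\eta))$ and density of order $D/r^d$, and $D\asymp\eta w^\zeta$. The range of a vertex $v$ towards $\cW$, in units of $r$, is
\[
\lambda_v=(g(W_v,w)\wedge n)^{1/d}/r .
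\]

The observer computes masses as follows. Start from $\ell^{(0)}=0$ and iterate
\begin{equation}\label{e:iter}
N^{(t)}_v=\sum_uA_{vu}\ell^{(t)}_u,\qquad m^{(t)}_v=1\wedge\Big(2-\frac{N_v^{(t)}}{Dw^2}\Big)_+,\qquad \ell^{(t+1)}_u=\Lambda\Big(\sum_vA_{uv}m_v^{(t)}\Big).
\end{equation}
The factor $m_v$ removes very heavy neighbors from the degree count. Write $\ell_u$ and $N_v$ for the values at time $T=2+\lceil4\log(1/\mu)/(\gamma\log w)\rceil$. The \emph{layer} is $\cV=\{u:\ell_u>0\}$.

Finally, let $t_0=\frac12\int\Phi(x)\Phi(4^{a/d}x)\,dx$. Define $k_{uu}=0$ and
\[
k_{vu}=\Big(\frac1D\sum_zA_{vz}A_{zu}\ell_z-t_0\Big)_+\quad(v\ne u),\qquad K=(\Phi*\Phi-t_0)_+ .
\]
The function $K$ is radial, non-increasing and compactly supported, and $K(0)>0$. It is Lipschitz because $\Phi$ is bounded and has bounded variation.

Partition $\T_L$ into equal cubes, called \emph{cells}, of side between $\eta r$ and $2\eta r$. Let $\cG$ be the event that the following statements hold, both in the graph and after deleting any one vertex.
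\begin{itemize}
\item[(G1)] If $W_u\le2w$, then the degree of $u$ and its number of neighbors of weight at most $w^2$ are both within $\eta^2\cM(w)$ of $\cM(W_u)$. If $W_u>2w$, the latter number is at least $(1+\eta)\cM(w)$.
\item[(G2)] Each cell $Q$ contains at most $CD|Q|r^{-d}$ vertices of $\cW$, and their total ideal mass is $(1+O(\eta))D|Q|r^{-d}$.
\item[(G3)] Each $v$ has at most $CD(1+\lambda_v^d)$ neighbors in $\cW$. If $W_v\ge w$, then $\sum_uA_{vu}\ell^\circ_u\ge cD\lambda_v^d$.
\item[(G4)] For $u\in\cW$ and $v\ne u$, the sum $\sum_zA_{vz}A_{zu}\ell_z^\circ$ is within $\eta D$ of its mean given the locations and weights of $u,v$.
\end{itemize}

\begin{lemma}[Structure of a layer]\label{l:layer}
We have $\PP(\cG^c)\le\exp(-w^\gamma)$. On $\cG$ the following hold, also after deleting any one vertex.
\begin{itemize}
\item[(a)] For $t\ge1$, $\ell^{(t)}$ vanishes outside $\cW$ and $|\ell^{(t)}-\ell^\circ|\le\eta$. If $W_v\ge w$, then $N^{(t)}_v\asymp D\lambda_v^d$. Moreover $m_v^{(t)}=1$ if $W_v\le w^2$, and $m_v^{(t)}=0$ if $W_v>w^4$.
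\item[(b)] For distinct $u,v\in\cW$, $|k_{vu}-K([X_u-X_v]/r)|\le C\eta$.
\item[(c)] Let $W_v\ge w/4$ and $u\in\cW\setminus\{v\}$. Then $k_{vu}\le C$. Also $k_{vu}\ge c$ if $\|X_u-X_v\|\le c\lambda_vr$, and $k_{vu}=0$ if $\|X_u-X_v\|>C\lambda_vr$.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex of weight at most $2w$ has on average at most $Cw^{a+2(2-\beta)}\le Cw^{2-\beta}\cM(w)$ neighbors of weight above $w^2$. This is $o(\eta^2\cM(w))$. By \eqref{e:long}, the effect of replacing $\R^d$ by $\T_L$ is also negligible when $C_0$ is large. For $W_u>2w$, use monotonicity in the weight and \eqref{e:M}. So the means satisfy (G1)--(G4) with room to spare.

Each quantity is a Poisson sum with terms in $[0,1]$. Bernstein's inequality bounds the probability of half the permitted deviation by $2\exp(-w^{2\gamma})$, since $\eta^4\cM(w)$ and $\eta^{d+2}D$ are much larger than $w^{2\gamma}$. A deletion changes each sum by at most one. The Mecke formula and a union bound now bound $\PP(\cG^c)$.

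(a) Suppose that $m^{(t)}_v=1$ whenever $W_v\le w^2$, as is true for $t=0$. Then (G1) gives the claims on $\ell^{(t+1)}$, and (G3) gives the claim on $N^{(t+1)}$. We get $N_v^{(t+1)}\le CDw$ if $W_v\le w^2$, and $N_v^{(t+1)}\ge cDw^3$ if $W_v>w^4$. This completes the induction.

(b) By (a), (G3) and (G4), the normalized sum in $k_{vu}$ is within $O(\eta)$ of an average, over weights $t=w(1+O(\eta))$, of
\begin{equation}\label{e:codeg}
r^{-d}\int_{\T_L}\varphi\Big(\frac{\|z-X_v\|^d}{g(W_v,t)}\Big)\varphi\Big(\frac{\|z-X_u\|^d}{g(W_u,t)}\Big)dz .
\end{equation}
Monotonicity gives $\int|\varphi(|x|^d/s)-\Phi(x)|\,dx=|s-1|\int\Phi$. Hence both values of $g$ can be replaced by $r^d$ at cost $O(\eta)$. The torus can be replaced by $\R^d$ at the same cost.

(c) The bound $k_{vu}\le C$ follows from (G3). Put $y=[X_u-X_v]/r$ and note that $\lambda_v\ge4^{-a/d}$. If $|y|\le c\lambda_v$, then \eqref{e:codeg} is at least $\int\Phi(x)\varphi((4^{a/d}|x|+2c)^d)dx-o(1)$. This exceeds $3t_0/2$ for small $c$. If $|y|>C\lambda_v$, then \eqref{e:codeg} is at most $\int_{|x|>|y|/2}\Phi+\Phi(y/(3\lambda_v))\int\Phi+o(1)$. This is below $t_0/2$ for large $C$.
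\end{proof}

\subsection{Deleting a vertex}

Fix a vertex $i$, and let primes denote quantities computed after deleting $i$. We put $\ell'_i=0$. For $u\in\cW$, define
\[
\Gamma_{iu}=|\ell_u-\ell'_u|+\sum_zA_{uz}|\ell_z-\ell'_z| .
\]
On $\cG$, the definition of $k$ gives
\begin{equation}\label{e:kchange}
|\ell_uk_{vu}-\ell'_uk'_{vu}|\le C\Gamma_{iu}\qquad(u\in\cW,\ v\ne i).
\end{equation}

\begin{lemma}[Influences]\label{l:infl}
On $\cG$, the matrix $(\Gamma_{iu})_{W_i\le w^4,\,u\in\cW}$ has all row and column sums at most $w^C$. Moreover, $\sum_{i:W_i>w^4}\Gamma_{iu}\le w^C\mu^2$ for each $u\in\cW$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of vertices of weight above $w^2$ with at most $C'Dw^2$ neighbors in $\cW$, where $C'$ is a large constant. For $v\notin\mathcal H\cup\{i\}$, the deletion leaves every $m^{(t)}_v$ unchanged, by (G3) and Lemma \ref{l:layer}(a). Consider the symmetric matrix
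\[
\mathsf Q_{uz}=\frac1{\eta\cM(w)Dw^2}\sum_{v\in\mathcal H}A_{uv}A_{vz}\qquad(u,z\in\cW).
\]
By (G1), $u$ has at most $2\eta^2\cM(w)$ neighbors in $\mathcal H$. So the row and column sums of $\mathsf Q$ are at most $2C'\eta\le w^{-\gamma/2}$.

Let $\Delta^{(t)}_u$ be the absolute change in $\ell_u^{(t)}$. From \eqref{e:iter},
\[
\Delta^{(t+1)}_u\le(\mathsf Q\Delta^{(t)})_u+A_{ui}m_i^{(t)}+\1_{\{u=i\}},\qquad\Delta^{(0)}=0 .
\]
Thus $\Delta^{(T)}\le\sum_{t\ge0}\mathsf Q^t(A_{\cdot i}+\1_{\{\cdot=i\}})$. If $W_i\le w^4$, then $i$ has at most $w^C$ neighbors in $\cW$. Also, every vertex of $\cW$ has degree at most $w^C$. This gives the first claim. If $W_i>w^4$, then $m^{(t)}_i=0$ for $t\ge1$, so $\Delta^{(T)}\le\mathsf Q^{T-1}A_{\cdot i}$. Sum over $i$ and use $w^{-\gamma(T-1)/2}\le\mu^2$.
\end{proof}

\section{Scaling of the mean displacement}\label{s:walk}

Let $\nu_v$ be the probability measure on $\cV$ with $\nu_v(u)\propto\ell_uk_{vu}$, and let $q_u=D^{-1}\sum_z\ell_zk_{uz}$. A walk starts at $U_0=v$ and moves to $U_1\sim\nu_v$. From then on, at $u$ it stops with probability $\mu/(\mu+q_u)$, and otherwise moves according to $\nu_u$. We also force it to stop after $\lceil\mu^{-2}\rceil$ steps. Write $\tau$ for the number of steps, and $\mathsf E_v$ for expectation over the walk only. The mean displacement is
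\[
F_v=\mathsf E_v\sum_{j=1}^\tau[X_{U_j}-X_{U_{j-1}}],
\]
with $F_v=0$ if $\nu_v$ is undefined. Call $v$ \emph{admissible} if $w/4\le W_v\le\mu^{-1}\wedge nw^{-a-1}$.

\begin{proposition}\label{p:walk}
There is a constant $C_1$, depending only on the model, such that the following holds with probability at least $1-\exp(-w^\theta)$. The event $\cG$ occurs, and for all admissible $v,v'$ and all $e:\cV\to\R^d$,
\begin{align}
|F_v|&\le w^{C_1}W_v^{-\sigma},\label{e:F}\\
|\mathsf E_ve(U_\tau)-\mathsf E_{v'}e(U_\tau)|&\le\mu^{1/3}\big(\|X_v-X_{v'}\|+\lambda_v+\lambda_{v'}\big)\max|e| .\label{e:smooth}
\end{align}
\end{proposition}

On $\cG$ we have $q_u\le C$, so a forced stop has probability at most $e^{-c/\mu}$. Removing forced stops changes $F_v$ by at most $Cr\mu^{-1}e^{-c/\mu}\le\mu n^{-2}$, and its effect on \eqref{e:smooth} is negligible as well. In Sections \ref{s:res} and \ref{s:sens} we work on $\cG$ and without forced stops. Then
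\begin{equation}\label{e:chi}
F_v=\sum_u\nu_v(u)\big([X_u-X_v]+\chi(u)\big),\qquad(\mu+\cL)\chi(u)=\frac1D\sum_z\ell_zk_{uz}[X_z-X_u],
\end{equation}
where $\cL f(u)=D^{-1}\sum_z\ell_zk_{uz}(f(u)-f(z))$ for $u\in\cV$.

\subsection{Resolvent estimates}\label{s:res}

We transfer $\cL$ to the continuum. Rescale the torus to side $\bar L=L/r$, and put $x_u=X_u/r$. Split each rescaled cell $Q$ among its layer vertices, in proportion to their masses. Let $\pi(x)$ be the vertex that owns $x$, and put $\mathsf b=(D|Q|)^{-1}\sum_{x_u\in Q}\ell_u$ on $Q$. Then $\int_{\pi^{-1}(u)}\mathsf b=\ell_u/D$. Define $\mathsf k(x,y)=\mathsf b(x)\mathsf b(y)k_{\pi(x)\pi(y)}$ if $\pi(x)\ne\pi(y)$, and $\mathsf k(x,y)=K(x-y)$ otherwise. By (G2) and Lemma \ref{l:layer}, for a large constant $R_0$,
\begin{equation}\label{e:contrast}
|\mathsf b-1|\le C\eta,\qquad|\mathsf k(x,y)-K(x-y)|\le C\eta\1_{\{\|x-y\|<R_0\}} .
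\end{equation}

Write $\nabla f(x,y)=f(y)-f(x)$ and $\dv H(x)=\int H(x,y)dy$, and define
\[
\cA f=\mu\mathsf bf-\dv(\mathsf k\nabla f),\qquad \cA_0f=\mu f-\dv(K\nabla f).
\]
We identify a function $f$ on $\cV$ with $f\circ\pi$. With this convention $\cA f=\mathsf b\,(\mu+\cL)f$.

The inverse $G=\cA_0^{-1}$ is convolution with $\int_0^\infty e^{-\mu t}p_t\,dt$, where $p_t$ is the compound Poisson law with jump intensity $tK$. With $\delta_zf=f(\cdot+z)-f$,
\begin{equation}\label{e:TV}
\|\delta_zp_t\|_{\rm TV}\le C(1+|z|)(1+t)^{-1/2}.
\end{equation}
Indeed, $K\ge c$ on a small cube, and a sum of $j$ uniform variables on an interval has a unimodal density bounded by $Cj^{-1/2}$. Since $p_t=p_{t/2}*p_{t/2}$, we also have $\|\delta_z\delta_{z'}p_t\|_{\rm TV}\le C/(1+t)$ for bounded $z,z'$.

We use norms that control values at individual points. Let $f^*(x)$ be the supremum of $|f|$ on $B(x,R_0)$. Let $H^*(x)$ be the supremum of $|H(y,z)|$ over $y\in B(x,R_0)$ and $z\in B(y,R_0)$. Put
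\[
\|f\|_p=\|f^*\|_{L^p},\qquad\|H\|_p=\|H^*\|_{L^p},\qquad\tn f_p=\|\nabla f\|_p+\sqrt\mu\,\|f\|_p .
\]
Convolution with a measure multiplies $\|f\|_p$ by at most its total variation. Enlarging the ball $B(x,R_0)$ by a constant factor changes the norms by a constant factor. Averaging $|f(z)-f(y)|\le|f(y')-f(y)|+|f(y')-f(z)|$ over $y'\in B(y,R_0)$ therefore gives
\begin{equation}\label{e:grad}
\|\nabla f\|_p\le C\sup_{|z|\le2R_0}\|\delta_zf\|_p .
\end{equation}

\begin{lemma}\label{l:res}
Let $p\in\{1,2,\infty\}$. Let $f$ and $H$ be bounded, with $H$ antisymmetric and supported on $\|x-y\|<R_0$. Then
\[
\tn{G(\sqrt\mu f+\dv H)}_p\le C\log(1/\mu)\big(\|f\|_p+\|H\|_p\big),\qquad \tn f_p\le2\tn{G\cA f}_p .
\]
\end{lemma}

\begin{proof}
For bounded $z,z'$, the kernels $G$, $\delta_zG$ and $\delta_z\delta_{z'}G$ have total variation at most $\mu^{-1}$, $C\mu^{-1/2}$ and $C\log(1/\mu)$. With $H_z(x)=H(x,x+z)$, antisymmetry gives $\dv H=-\frac12\int\delta_{-z}H_z\,dz$. Together with \eqref{e:grad}, this proves the first bound.

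For the second, write $f=G\cA f+G(\cA_0-\cA)f$. By \eqref{e:contrast} and the first bound, the last term has norm at most $C\eta\log(1/\mu)\tn f_p$. Finally $\eta\log(1/\mu)\le w^{\theta-\gamma}\to0$.
\end{proof}

We apply the lemma three times. First, the expectation $f(u)$ of $e(U_\tau)$ given $U_1=u$ solves $\cA f=\mu\mathsf be$. Hence $\|\nabla f\|_\infty\le C\sqrt\mu\log(1/\mu)\max|e|$. Since $\nu_v$ is supported within distance $C\lambda_vr$ of $X_v$, this proves \eqref{e:smooth}.

Second, $\cA\chi=\dv H$ with $H(x,y)=\mathsf k(x,y)[X_{\pi(y)}-X_{\pi(x)}]$, and $|H|\le Cr$. Integrating the equation gives $\int\mathsf b\chi=0$. Consequently
\begin{equation}\label{e:chibound}
\|\nabla\chi\|_\infty\le w^C,\qquad\|\chi\|_\infty\le w^C(\bar L\wedge\mu^{-1/2}).
\end{equation}

The third application concerns the adjoint problem. Fix an admissible $v$, and write $\lambda=\lambda_v$, $\nu=\nu_v$ and $\bar\nu(u)=\ell_u/\sum_z\ell_z$. Note that $c\le\lambda\le\bar L$.

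\begin{lemma}\label{l:adj}
The solution $\psi$ of $\ell_u(\mu+\cL)\psi(u)=\nu(u)-\bar\nu(u)$ on $\cV$ satisfies
\[
\tn\psi_2\le C\lambda^{1-d/2}\log(1/\mu),\qquad\tn\psi_1\le C/\mu .
\]
\end{lemma}

\begin{proof}
The function $s=\cA\psi$ has integral zero. By Lemma \ref{l:layer}(c),
\[
|s|\le C\lambda^{-d}\1_{B(x_v,C\lambda)}+C\bar L^{-d}.
\]
Thus $\|s\|_1\le C$ and $\|s\|_2\le C\lambda^{-d/2}$. The second claim follows from Lemma \ref{l:res}.

Next we show that $\|p_t*s\|_2\le C(\lambda^2+t)^{-d/4}$. For $t\le\bar L^2$, apply Parseval's identity to $p_t*s^*$ and use $\hat p_t(\omega)\le\exp(-ct(|\omega|^2\wedge1))$. By \eqref{e:TV}, $p_{C\bar L^2}$ is within $1/2$ of the uniform law in total variation norm. Since $s$ has integral zero, each further time interval of length $C\bar L^2$ halves the norm. This gives the bound for all $t$.

Now use Lemma \ref{l:res}, \eqref{e:TV}, \eqref{e:grad} and $\sqrt\mu\,e^{-\mu t/2}\le C(1+t)^{-1/2}$ to get
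\[
\tn\psi_2\le2\tn{Gs}_2\le C\int_0^\infty e^{-\mu t/2}(1+t)^{-1/2}(\lambda^2+t)^{-d/4}dt .
\]
The integral is $O(\lambda^{1-d/2})$ for $d\ge3$ and $O(\log(1/\mu))$ for $d=2$.
\end{proof}

\subsection{The effect of a deletion}\label{s:sens}

Let $F_v^{(i)}$ be the value of $F_v$ after deleting $i$.

\begin{lemma}\label{l:sens}
On $\cG$, every admissible $v$ satisfies $\sum_{i\ne v}|F_v-F_v^{(i)}|^2\le w^CW_v^{-2\sigma}$.
\end{lemma}

\begin{proof}
Fix $i\neq v$ and use primes as before. The bounds \eqref{e:chibound} hold for $\chi'$ too. Extend $\chi$ and $\psi$ to $u\in\cW\setminus\cV$ by their values at $\pi(x_u)$, and extend $\chi'$ in the same way using $\pi'$. Put $\mathsf c_{uz}=\ell_u\ell_zk_{uz}$. Summation by parts gives, for every $f$ on $\cW$,
\begin{align*}
\mu\sum_u\ell_u\chi(u)f(u)+\frac1{2D}\sum_{u,z}\mathsf c_{uz}\big([X_z-X_u]+\nabla\chi(u,z)\big)\nabla f(u,z)&=0,\\
\mu\sum_u\ell_u\psi(u)f(u)+\frac1{2D}\sum_{u,z}\mathsf c_{uz}\nabla\psi(u,z)\nabla f(u,z)&=(\nu-\bar\nu)(f).
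\end{align*}
Take $f=\psi$ in the first identity and in its primed version, and $f=\chi-\chi'$ in the second. Since $\bar\nu(\chi)=\bar\nu'(\chi')=0$, we obtain from \eqref{e:chi} that
\begin{align*}
F_v-F_v^{(i)}={}&(\nu-\nu')\big([X_\cdot-X_v]+\chi'\big)+(\bar\nu'-\bar\nu)(\chi')\\
&+\frac1{2D}\sum_{u,z}(\mathsf c'_{uz}-\mathsf c_{uz})\big([X_z-X_u]+\nabla\chi'(u,z)\big)\nabla\psi(u,z)
+\mu\sum_u(\ell'_u-\ell_u)\chi'(u)\psi(u).
\end{align*}

In the first term, both measures live on $B(X_v,C\lambda r)$, where the integrand oscillates by at most $w^C\lambda$. Their normalizing constants are at least $cD\lambda^d$. Those of $\bar\nu$ and $\bar\nu'$ are at least $cD\bar L^d$. By \eqref{e:kchange}, $|\mathsf c_{uz}-\mathsf c'_{uz}|\le C(\Gamma_{iu}+\Gamma_{iz})$, and only pairs within distance $Cr$ contribute. Applying \eqref{e:kchange} and \eqref{e:chibound} to the four terms in turn yields
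\[
|F_v-F_v^{(i)}|\le w^C\sum_{u\in\cW}\Gamma_{iu}V_u,
\]
where
\[
V_u=\lambda^{1-d}\1_{\{\|x_u-x_v\|\le C\lambda\}}+\bar L^{-d}(\bar L\wedge\mu^{-1/2})+(\nabla\psi)^*(x_u)+\sqrt\mu\,\psi^*(x_u).
\]
The vector $V$ does not depend on $i$. A unit ball contains at most $CD$ of the points $x_u$, $u\in\cW$. So Lemma \ref{l:adj} gives
\[
\sum_uV_u^2\le w^C\lambda^{2-d}\le w^CW_v^{-2\sigma},\qquad \sum_uV_u\le w^C/\mu .
\]
By Lemma \ref{l:infl} and the Schur test, the vertices with $W_i\le w^4$ contribute at most $w^C\sum_uV_u^2$. For the others, $\sum_i|F_v-F_v^{(i)}|\le w^C\mu^2\sum_uV_u\le w^C\mu\le w^C/W_v$.
\end{proof}

\subsection{Proof of Proposition \ref{p:walk}}

It remains to prove \eqref{e:F}. We restore the forced stops, so that $|F_v|\le CL\mu^{-2}$ always. Condition on the number $N$ of vertices and label them $1,\dots,N$ at random. Let $\mathcal F_i$ be generated by the locations and weights of $1,\dots,i$ and the edges among them. Let $F$ be a coordinate of $W_1^\sigma F_1\1_{\{1\text{ admissible}\}}$, and let $F^{(i)}$ be its value after deleting $i\ge2$.

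The reflection $x\mapsto2X_1-x$ preserves the conditional law given $\mathcal F_1$. It leaves the graph unchanged and almost surely reverses every displacement. Hence $\E[F\mid\mathcal F_1]=0$. Also $\E[F^{(i)}\mid\mathcal F_i]=\E[F^{(i)}\mid\mathcal F_{i-1}]$. By Lemma \ref{l:moment},
\[
\E\big[|F|^p\mid N\big]\le(2p^{3/2})^p\,\E[S^p\mid N],\qquad S^2=\sum_{i\ge2}(F-F^{(i)})^2 .
\]

On $\cG\cap\{N\le2n\}$, Lemma \ref{l:sens} gives $S\le w^C$. The complement has probability at most $2\exp(-w^{4\theta})$, and there $S\le\sqrt N\exp(Cw^\theta)$. Take $p=w^\theta$. By Cauchy--Schwarz, the complement contributes at most $\exp(Cw^{2\theta}-w^{4\theta}/2)\le1$ to $\E[NS^p]$. Therefore
\[
\E\sum_{v\text{ admissible}}|W_v^\sigma F_v|^p\le nw^{Cp}.
\]
With $C_1=C+1$, Markov's inequality shows that \eqref{e:F} fails with probability at most $nw^{-p}\le\exp(dw^\theta-w^\theta\log w)$. \qed

\section{Proof of Theorems \ref{t:giant} and \ref{t:hubs}}\label{s:upper}

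The basic operation is an \emph{averaging step}. Given provisional locations $Z_u\in\T_L$ and a vertex $v$, choose $u_0=u_0(v)$ in the support of $\nu_v$ and put
\[
Y_v=Z_{u_0}+\mathsf E_v\Big([Z_{U_1}-Z_{u_0}]+\sum_{j=2}^\tau[Z_{U_j}-Z_{U_{j-1}}]\Big).
\]
This can be computed from the graph in time polynomial in its size and in $1/\mu$. Whenever an instruction is undefined, the output is arbitrary.

Suppose that the steps of the walk have length at most $L/10$, and that $Z_u=X_u+e(u)$ with $|e(u)|\le L/10$ at every layer vertex it can reach. Then the errors telescope, and
\begin{equation}\label{e:Y}
Y_v=X_v+F_v+\mathsf E_ve(U_\tau).
\end{equation}
If an isometry is applied to $Z$, the same isometry is applied to $Y$. We therefore suppress $\iota$ in the proofs.

\subsection{The top layer}

Let $w_j=2^j$, and let $J$ be the least integer with $w_J^\theta\ge9\log n$.

\begin{proposition}\label{p:top}
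There is a polynomial-time estimator $\hat X^J$ such that, with probability tending to one, for some isometry $\iota$,
\[
\|\hat X^J_v-\iota(X_v)\|\le w_J^{C_1}W_v^{-\sigma}+1/n\qquad\text{whenever }W_v\ge w_J/4 .
\]
\end{proposition}

\begin{proof}
Take $w=w_J$ and $\mu=n^{-9}$, so that \eqref{e:range} holds. With probability tending to one, the event of Proposition \ref{p:walk} occurs and all weights are at most $nw^{-a-1}$.

We first find rough locations. Fix $k_0\in(0,K(0))$ that is attained by $K$ at exactly one radius $s_0$. Join $u,z\in\cV$ if $k_{uz}>k_0$. By Lemma \ref{l:layer}(b), pairs closer than $(s_0-o(1))r$ are joined, and pairs farther apart than $(s_0+o(1))r$ are not. Every cell meets $\cV$. Hence $s_0r$ times the distance in this auxiliary graph is a metric that equals $\|X_u-X_z\|+o(L)$, uniformly in $u,z$.

Fix a small $\delta>0$ and take a maximal $\delta L$-separated set in this metric. Its size is bounded. Search through all maps from this set to a grid of mesh about $\delta L$, and keep one that distorts the metric by at most $C\delta L$. Rounding the true locations shows that one exists. For small $\delta$, any such map is within $L/20$ of an isometry. Otherwise, rescaling and letting $\delta\to0$, the Arzel\`a--Ascoli argument would produce a distance-preserving self-map of the unit torus that is not an isometry, which compactness rules out. Give each $u\in\cV$ the image $Z_u$ of a nearest point of the set. Up to an isometry, the errors are then at most $L/10$.

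Let $\hat X^J=Y$ be the result of one averaging step. By \eqref{e:smooth}, the last term in \eqref{e:Y} varies by at most $C\mu^{1/3}L^2\le1/n$ over admissible $v$. Absorb one of its values into $\iota$ and apply \eqref{e:F}.
\end{proof}

\subsection{Descending through the layers}

For $d\ge3$, fix an integer $M$ with $\sigma M\ge C_1+2$. For $d=2$, put $M=2$. Constants in the rest of this section may depend on $M$. Set $M_1=(M+2)\beta$ and $M_2=M_1+a+2$. At level $j<J$ we use
\[
w=w_j,\qquad\mu=w^{-3(M_2+C_1+M+1)},\qquad\varrho_j=\mu^{-3}.
\]
The number $T$ of iterations in \eqref{e:iter} is now a constant.

Call $h$ an \emph{anchor} of $v$ if $Dw^M\le N_h\le Dw^{M+2}$ and there is a sequence $v,u_1,\dots,u_s,h$, with $1\le s\le w^{M_1}$ and all $u_i\in\cV$, such that $k$ is positive on consecutive pairs. Choose an anchor $h(v)$, and compute $Y$ from the input $Z=\hat X^{j+1}$. Define
\[
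\hat X^j_v=\begin{cases}Y_v-Y_{h(v)}+\hat X^{j+1}_{h(v)}&\text{if }d\ge3,\\ \hat X^{j+1}_{u_0(v)}&\text{if }d=2.\end{cases}
\]
Put $\varepsilon_j=2w_j^{C_1+1-\sigma M}$. Let $\mathcal S_j(x)$ be the statement that every $v$ located in $B(x,\varrho_j)$ with $w_j/4\le W_v\le w_j^{M+4}$ satisfies
\begin{equation}\label{e:inv}
\|\hat X^j_v-\iota(X_v)\|\le\begin{cases}w_j^{C_1}W_v^{-\sigma}+\varepsilon_j&\text{if }d\ge3,\\ w_J^{C_1}+1+\sum_{i=j}^{J-1}w_i^{a+4}&\text{if }d=2.\end{cases}
\end{equation}
We take $\varrho_J=\infty$. On the event of Proposition \ref{p:top}, $\mathcal S_J(x)$ holds.

\begin{lemma}[One step down]\label{l:down}
Let $\xi>0$. For large $n$, every $j<J$ and every $x$, the probability that $\mathcal S_{j+1}(x)$ holds and $\mathcal S_j(x)$ fails is at most $C_\xi w_j^{-\xi}$.
\end{lemma}

\begin{proof}
We may assume that $w=w_j$ is large. The torus $\T_L$ may be too large for \eqref{e:range}, so we compare it with a smaller one. Let $L'=w^{b}$ with $b$ large. Couple the graphs on $\T_L$ and $\T_{L'}$ so that they agree on $B(x,L'/4)$.

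For any vertex $v$, the set of $u$ with $k_{vu}>0$ and the values $k_{vu},\ell_u,N_u$ on this set are determined by the ball of radius $2T+4$ around $v$ in the graph. By Lemma \ref{l:local}, we can choose $b$ so that these balls are the same in both graphs for all $v$ located in $B(x,2\varrho_j)$, except with probability $O(w^{-\xi})$.

At the same cost, we may assume two things about the graph on $\T_{L'}$. The first is the event of Proposition \ref{p:walk}. The second is that every point is within distance $w^{M_1}$ of a vertex with weight in $[w^{M+2},2w^{M+2}]$. Indeed, a cube of side $cw^{M_1}$ contains more than $w$ such vertices on average.

Let $v$ be as in $\mathcal S_j(x)$, and argue first in $\T_{L'}$. By Lemma \ref{l:layer}, a nearby vertex of the kind just described has $N_h\asymp Dw^{M+1}$ and can be reached through $O(1+w^{M_1}/r)$ layer vertices. So $v$ has an anchor. By the same lemma, every anchor $h$ of $v$ satisfies
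\[
w^M\le W_h\le w^{M+4},\qquad\|X_v-X_h\|+\lambda_v+\lambda_h\le w^{M_2}.
\]
In particular $v$ and $h$ are admissible. The sequences defining anchors, and the walks from $v$ and $h$, stay in $B(x,2\varrho_j)\subset B(x,\varrho_{j+1})$. They are therefore the same in both graphs.

For $d=2$, we have $\|X_v-X_{u_0}\|\le C\lambda_vr\le w^{a+4}$, and $\mathcal S_{j+1}(x)$ applies to $u_0$. This proves \eqref{e:inv}.

For $d\ge3$, $\mathcal S_{j+1}(x)$ bounds the input error $e$ by $w^{C_1+1}$ on the layer vertices in $B(x,2\varrho_j)$. Extend $e$ by zero to the rest of the layer in $\T_{L'}$. By \eqref{e:Y}, \eqref{e:F} and \eqref{e:smooth},
\begin{align*}
\|\hat X_v^j-X_v\|&\le|F_v|+|F_h|+\mu^{1/3}w^{M_2+C_1+1}+\|\hat X^{j+1}_h-X_h\|\\
&\le w^{C_1}W_v^{-\sigma}+(1+2^{C_1})w^{C_1-\sigma M}+w^{-M}+\varepsilon_{j+1}.
\end{align*}
The two middle terms sum to at most $\varepsilon_j/2$, and $\varepsilon_{j+1}\le\varepsilon_j/2$.
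\end{proof}

\subsection{Proof of Theorem \ref{t:hubs}}

We also treat $d=2$, for use below. For $d\ge3$, take $M\ge(C_1+2)/(\varepsilon\wedge\sigma)$. Let $j(v)$ be the largest $j\le J$ with $\cM(w_j^M)\le\deg v$, and put $\hat X_v=\hat X_v^{j(v)}$. Call $v$ \emph{misplaced} if its error exceeds $W_v^{\varepsilon-\sigma}$ when $d\ge3$, or $w_J^{C_1+a+5}$ when $d=2$.

Let $\Omega_n$ be the event that the conclusion of Proposition \ref{p:top} holds, that all weights are at most $n$, and that $j(v)=J$ whenever $W_v>w_J^{M+1}$. Poisson tail bounds give $\PP(\Omega_n)\to1$. We claim that
\begin{equation}\label{e:mis}
\E\big[\1_{\Omega_n}\#\{v\text{ misplaced}:W_v\ge t\}\big]\le C_\xi nt^{-\xi}\qquad\text{for every }\xi>0 .
\end{equation}

We may assume that $t$ is large. Summing Lemma \ref{l:down} over the levels from $j$ to $J-1$ shows that $\Omega_n$ holds and $\mathcal S_j(x)$ fails with probability at most $C_\xi w_j^{-\xi}$. Cover $\T_L$ by $O(n)$ cubes of diameter at most one, and apply Cauchy--Schwarz in each. Since $\xi$ is arbitrary, the expected number of vertices on $\Omega_n$ that have weight in $[w_j/4,w_j^{M+4}]$ and violate \eqref{e:inv} is at most $C_\xi nw_j^{-\xi}$.

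By \eqref{e:M} and \eqref{e:long}, a vertex with $t\le W_v\le w_J^{M+1}$ has degree between $\cM(W_v/2)$ and $\cM(2W_v)$, except with probability $Ce^{-cW_v}$. Suppose that it does. If $j(v)=J$, then $W_v\ge w_J^M/2$, and $v$ is not misplaced by Proposition \ref{p:top}. The same proposition covers $W_v>w_J^{M+1}$. If $j=j(v)<J$, then $W_v\asymp w_j^M$, and \eqref{e:inv} implies that $v$ is not misplaced. Indeed, for $d\ge3$ it bounds the error by $CW_v^{(C_1+1)/M-\sigma}$. Summing the exceptions over all $j$ with $w_j^M\ge ct$ proves \eqref{e:mis}. \qed

\subsection{Proof of Theorem \ref{t:giant}}

Use the preceding estimator, with accuracy parameter $\sigma$ if $d\ge3$. Fix a large $t$, and call a vertex a \emph{landmark} if its degree is at least $t$. Give each vertex the estimate of a landmark nearest to it in graph distance.

We first show that this landmark is usually close in space. Call a vertex \emph{light} if its weight is at most $t^2$, and \emph{heavy} otherwise. By the Mecke formula, we may consider an added typical vertex $v$. The following statements hold with probability tending to one as $n\to\infty$ and then $t\to\infty$.

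The vertex $v$ is light. Run breadth-first search from $v$ among the light vertices, until $m=\lceil t^{2\beta}\rceil$ vertices have been processed or the search ends. Let $k$ be the largest depth processed, and let $\mathcal C$ be the set of vertices of depth at most $k$. All of these have been discovered. Given the past, the new neighbors of a processed vertex form a Poisson process whose intensity is at most the original one. Hence \eqref{e:long} shows that $\mathcal C$ lies in $B(X_v,t^b)$ for a constant $b$. By Lemma \ref{l:local} and \eqref{e:long}, all neighbors of $\mathcal C$ lie in $B(X_v,t^{b'})$ for a constant $b'>b$. In that ball, every heavy vertex is a landmark, and each cube of a fixed fine grid contains at most $t$ vertices.

Suppose that the component of $v$ has at least $m$ vertices. If $|\mathcal C|<m$, the search has ended, so $\mathcal C$ has a heavy neighbor. Otherwise $\mathcal C$ meets at least $m/t$ cubes. The heavy vertices are independent of the light graph, so $\mathcal C$ then lacks a heavy neighbor with probability at most $\exp(-c(m/t)t^{2-2\beta})\le e^{-ct}$. Thus some landmark is within graph distance $k+1$ of $v$. On a shortest path to a nearest landmark, the vertices before the last are not landmarks. By induction along the path, they are light and belong to $\mathcal C$. So every nearest landmark lies in $B(X_v,t^{b'})$.

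It remains to exclude misplaced landmarks. By \eqref{e:M}, the expected number of landmarks of weight below $t^{1/(2+2a)}$ is at most $ne^{-ct}$. By \eqref{e:mis}, the expected number of misplaced landmarks on $\Omega_n$ is therefore at most $C_\xi nt^{-\xi}$ for every $\xi$. Cauchy--Schwarz over unit cubes bounds the expected number of vertices within distance $t^{b'}$ of one of them by $C_\xi nt^{(db'-\xi)/2}$. Take $\xi>db'$, then take $t$ large and apply Markov's inequality. The remaining vertices in components of size at least $m$ have error at most $t^{b'}+1$ if $d\ge3$, and at most $t^{b'}+w_J^{C_1+a+5}$ if $d=2$. \qed

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

\subsection{Reduction to two vertices}

If two vertices are located to within $s_n$, their distance is estimated to within $2s_n$. By the Mecke formula, it thus suffices to add two marked vertices at uniform locations and to show that an estimator $\hat D$ of their distance has error at most $2s_n$ with probability $p_n\to0$. We condition on their weights, which are fixed in (a)--(c) and equal to $t_n$ in (d).

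Let $P_x$ be the law of the marked graph when the two vertices are at $0$ and $x$, and let $e_1$ be the first unit vector. We prove below that, for all $\delta\in(0,1/4)$ and $b>0$,
\begin{equation}\label{e:shift}
\sup_{\|x\|\ge\delta L,\ 0\le s\le bs_n}\|P_x-P_{x+se_1}\|_{\rm TV}\to0 .
\end{equation}
To see that this suffices, put $y_j=5\sqrt d\,\delta^{-1}js_ne_1$ for $j=1,\dots,k$. Translation invariance of Lebesgue measure and \eqref{e:shift} give
\[
p_n\le\frac1n\int_{\delta L\le|[x]_1|\le(1/2-\delta)L}P_x\big(|\hat D-\|x+y_j\||\le2s_n\big)dx+4\delta+o(1).
\]
For $x$ in this region the $k$ events are disjoint. Averaging over $j$ gives $\limsup p_n\le1/k+4\delta$. Since $k$ and $\delta$ are arbitrary, $p_n\to0$.

We use two standard Hellinger bounds. The squared total variation distance between Poisson processes with intensities $f,f'$ is at most $C\int(\sqrt f-\sqrt{f'})^2$. For products of Bernoulli laws with parameters $\sin^2\vartheta_i$ and $\sin^2\vartheta_i'$, it is at most $C\sum_i(\vartheta_i-\vartheta'_i)^2$.

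\subsection{The cases (c) and (d)}

Move only the vertex at $x$, and let $t$ be its weight. The probability of the edge between the marked vertices changes by $o(1)$. In (c), under the natural coupling, the expected number of other changed edges is at most
\[
\E\int_{\R^d}\Big[\varphi\Big(\frac{(|y|-s)_+^d}{g(t,W)}\Big)-\varphi\Big(\frac{(|y|+s)^d}{g(t,W)}\Big)\Big]dy .
\]
This tends to zero by dominated convergence. In (d), regularity bounds the expected Hellinger sum by
\[
Cs^d+Cs^2\,\E\int_{\R^d}|y|^{-2}\Big(1\wedge\frac{g(t,W)}{|y|^d}\Big)^\alpha dy\le Cs^d+Cs^2\,\E\big[g(t,W)^{1-2/d}\big].
\]
We have $g(t,W)\ge t$, and $\E g(t,W)\le Ct$ because $\beta>a+1$. So the bound is at most $Cs^d+Cs^2t^{2\sigma}\to0$.

\subsection{The cases (a) and (b)}

Here we move all vertices. Let $f$ be a Lipschitz function supported in $B(x,\delta L/2)$, with $f(x)=s$ and $\sup|\nabla f|=o(1)$. In this section $\nabla$ is the ordinary gradient. The map $\Psi(y)=y+f(y)e_1$ is a bijection of $\T_L$ that fixes $0$ and sends $x$ to $x+se_1$. Its Jacobian is $1+\partial_1f$. Applying it to the Poisson process therefore costs at most $C\int|\nabla f|^2$ in squared total variation.

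It remains to compare the edge laws before and after applying $\Psi$. The distance between $y$ and $y+z$ changes by a relative amount at most
\[
\epsilon(y,z)=\int_0^1|\nabla f|(y+t[z])\,dt .
\]
If $q$ is the original argument of $\varphi$, the squared change in $\vartheta$ is at most $Ch_q(\epsilon)$, where
\[
h_q(\epsilon)=\epsilon^2(1\wedge q^{-\alpha})\ \text{ in (a)},\qquad h_q(\epsilon)=\epsilon^2(1\wedge q^{-\alpha})+\frac{\epsilon^2\1_{\{q\le2\}}}{|q-1|+\epsilon}\ \text{ in (b)}.
\]
The extra term in (b) arises because $\vartheta$ is constant on $[0,1]$ and $|\vartheta'(q)|\le C(q-1)^{-1/2}$ on $(1,3]$.

In both cases $h_q$ is increasing and convex. Jensen's inequality gives $\int h_q(\epsilon(y,z))dy\le\int h_q(|\nabla f|)dy$. Moreover $\int_0^\infty h_q(\epsilon)dq\le Ch(\epsilon)$ for small $\epsilon$, where $h(\epsilon)=\epsilon^2$ in (a) and $h(\epsilon)=\epsilon^2\log(1/\epsilon)$ in (b). Integrating over $z$ and two independent weights $W,W'$, we bound the expected Hellinger sum over unmarked pairs by
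\[
C\,\E[g(W,W')]\int h(|\nabla f|).
\]
The expectation is finite because $\beta>(a+3)/2$. Pairs containing a marked vertex contribute $o(1)$, since $\sup|\nabla f|\to0$. So \eqref{e:shift} follows once $\int h(|\nabla f|)\to0$.

Take $f$ to depend on $\rho=\|y-x\|$, with $f=s$ for $\rho\le3$ and $f=0$ for $\rho\ge\delta L/2$. In between, let its slope be
\[
-\frac s{Z\rho}\ \text{ with }Z\asymp\log n\ \text{ in (a)},\qquad-\frac s{Z\rho\log\rho}\ \text{ with }Z\asymp\log\log n\ \text{ in (b)}.
\]
Then $\sup|\nabla f|\le s/Z\to0$. By monotonicity we may assume $s\ge1$ when bounding $\int h(|\nabla f|)$. In (a), this integral equals $2\pi s^2/Z$. In (b), it is at most
\[
\frac{Cs^2}{Z^2}\int_3^{L}\frac{\log Z+\log\rho}{\rho\log^2\rho}\,d\rho\le\frac{Cs^2}Z .
\]
Both bounds tend to zero by the assumptions on $s_n$. \qed

\section{Discussion}\label{s:disc}

\subsection{The plane}

For regular profiles and finite mean degree, the optimal error in $d=2$ lies between $\sqrt{\log n}$ and $(\log n)^C$. We expect the lower bound to be sharp, but have not proved this. The loss comes from using a layer of polylogarithmic weight at the largest scales.

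Parts (a) and (b) of Theorem \ref{t:lower} exclude the threshold profile and the region $\beta\le(a+3)/2$. For $\beta<(a+3)/2$, the number of edges per unit volume between vertices of weight comparable to $w$ is of order $w^{a+3-2\beta}\to\infty$. This suggests that bounded error may be attainable there even in the plane.

\subsection{Other models}

For $\beta\ge a+2$ the layers are no longer locally dense, and our construction does not apply. This leaves open the max kernel $a=0$ and the age-dependent kernel $a=\beta-2$. We also used the symmetry of the torus to center $F_v$. A box with free boundary, as in the finite model of \cite{HHM}, would need a different treatment of the top layer.

\appendix
\section{A moment inequality}

\begin{lemma}\label{l:moment}
Let $(\mathcal F_i)_{i=1}^N$ be a filtration. Let $F$ be bounded and $\mathcal F_N$-measurable, with $\E[F\mid\mathcal F_1]=0$. For $i\ge2$, let $F^{(i)}$ be bounded with $\E[F^{(i)}\mid\mathcal F_i]=\E[F^{(i)}\mid\mathcal F_{i-1}]$. Put $S^2=\sum_{i\ge2}(F-F^{(i)})^2$. Then $\|F\|_{L^p}\le2p^{3/2}\|S\|_{L^p}$ for $p\ge2$.
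\end{lemma}

\begin{proof}
Put $Y_i=F-F^{(i)}$. The martingale differences of $F$ are $d_i=\E[Y_i\mid\mathcal F_i]-\E[Y_i\mid\mathcal F_{i-1}]$, so
\[
d_i^2\le2\E[Y_i^2\mid\mathcal F_i]+2\E[Y_i^2\mid\mathcal F_{i-1}].
\]
Burkholder's inequality \cite{Bu} gives $\|F\|_{L^p}\le(p-1)\|\sum_id_i^2\|_{L^{p/2}}^{1/2}$. The dual Doob inequality \cite{Ga} states that $\|\sum_i\E[Z_i\mid\mathcal F_i]\|_{L^q}\le q\|\sum_iZ_i\|_{L^q}$ for any filtration, any $Z_i\ge0$ and $q\ge1$. Applying it twice with $q=p/2$ gives $\|\sum_id_i^2\|_{L^{p/2}}\le2p\|S\|_{L^p}^2$.
\end{proof}

\end{document}
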